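\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mb}{\overline{\mu}}

\title{\bf The intersection threshold for branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two independent branching random walks on a graph, each with mean offspring at most the reciprocal of the spectral radius. Hutchcroft (\emph{Probab.\ Theory Related Fields}, 2020) proved that their intersection is almost surely finite if the graph is transitive and unimodular. We prove that on every quasi-transitive graph the intersection has size at least $k$ with probability $O(k^{-1/2})$, and that this exponent is optimal. Benjamini's conjecture that the critical trace has infinitely many ends follows for all nonamenable transitive graphs.

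More generally, for any two step distributions invariant under a common transitive group, symmetric or not, we give a necessary and sufficient condition for infinite intersection, which also decides the critical case. Homogeneity cannot be dropped: answering a question of Candellero and Roberts, we construct a regular nonamenable graph on which the critical trace is almost surely one-ended.
\end{abstract}

\section{Introduction}

Let $P$ be a transition matrix on a countable set $V$, and let $\mu$ be a probability measure on $\{0,1,2,\ldots\}$ with mean $\mb\in(0,\infty)$. The \textbf{branching random walk} with these parameters, or $(P,\mu)$-BRW, starts from one particle. In each generation every particle is replaced by a $\mu$-distributed number of children, and each child moves according to $P$, all choices being independent. We obtain a Galton--Watson tree $T$ and a map $X:T\to V$ recording the positions of the particles \cite{BP94a}. The \textbf{trace} is the graph formed by the images of the vertices and edges of $T$. We call $\mu$ \textbf{non-trivial} if $\mu(1)<1$. Graphs are assumed to be connected and locally finite, and a $\mu$-BRW on a graph $G$ is the process driven by simple random walk on $G$.

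The behaviour of this process depends on the \textbf{spectral radius}
\[
\|P\|=\lim_{n\to\infty}P^{2n}(o,o)^{1/2n}.
\]
For non-trivial $\mu$, every vertex is almost surely visited only finitely often if and only if $\mb\le\|P\|^{-1}$ \cite{BP94b,GM06,BZ08}. When $G$ is \textbf{nonamenable}, meaning that $\|P\|<1$, there is thus a range $1<\mb\le\|P\|^{-1}$ in which the population can survive while leaving every finite set. For work on the large-scale behaviour of the population, see e.g.\ \cite{SWX,CH23,BKKS}.

Benjamini and M\"uller \cite[Question 4.1]{BM12} asked whether the trace on a Cayley graph has infinitely many ends throughout this range. The difficult case is the critical one, $\mb=\|P\|^{-1}$, for which Benjamini conjectured a positive answer on \emph{every} nonamenable transitive graph; the conjecture is recorded in \cite{CR15}. After partial results by Candellero and Roberts \cite{CR15} and Gilch and M\"uller \cite{GM17}, Hutchcroft \cite{H20} settled the case of \emph{unimodular} transitive graphs, which include Cayley graphs, by proving that two independent copies of the process have finite intersection. His argument rests on the mass-transport principle, and to our knowledge the nonunimodular case has remained open. Our first theorem proves the full conjecture. A graph is \textbf{quasi-transitive} if its automorphism group has finitely many orbits on the vertices.

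\begin{theorem}\label{thm:ends}
Let $G$ be a quasi-transitive graph, and let $(T,X)$ be a $\mu$-BRW on $G$ with $1<\mb\le\|P\|^{-1}$. Almost surely on survival, $X$ induces a homeomorphism from the space of ends of $T$ onto the space of ends of the trace. In particular, the ends of the trace form a Cantor set.
\end{theorem}

As in \cite{H20}, this follows from a statement about intersections. Given two independent branching random walks, write $L_i(z)$ for the total number of particles of the $i$th process located at $z$, and $R_i=\{z:L_i(z)>0\}$ for its range. We use three measures of the size of the intersection:
\[
N=|R_1\cap R_2|,\qquad J=\sum_{z\in V}\min\{L_1(z),L_2(z)\},\qquad I=\sum_{z\in R_2}L_1(z).
\]
They satisfy $N\le J\le I$. We write $\P_{x,y}$ for the law of the pair started from $x$ and $y$.

\begin{theorem}\label{thm:tail}
Let $G$ be a quasi-transitive graph, and let $\mu_1,\mu_2$ be non-trivial offspring distributions with $\mb_1,\mb_2\le\|P\|^{-1}$. For all vertices $x,y$ there is $C<\infty$ such that a $\mu_1$-BRW and an independent $\mu_2$-BRW on $G$ satisfy
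\[
\P_{x,y}(N\ge k)\le\P_{x,y}(I\ge k)\le Ck^{-1/2}\qquad\text{for all }k\ge1.
\]
If $G$ is transitive, $x=y$ and $\mu_1([2,\infty))>0$, one can take $C=2+2\mb_1/\sqrt{\mu_1([2,\infty))}$.
\end{theorem}

Hutchcroft's theorem \cite[Theorem 1.2]{H20} is the assertion that $N<\infty$ almost surely when $G$ is transitive and unimodular. The tail bound appears to be new for Cayley graphs too. It requires no moments beyond the first.

We next allow arbitrary invariant step distributions. We say that $P$ is \textbf{$\Gamma$-invariant}, for a group $\Gamma$ acting on $V$, if $P(\gamma x,\gamma y)=P(x,y)$ for all $\gamma\in\Gamma$ and $x,y\in V$. Without symmetry, transience no longer forces the intersection to be finite: Candellero and Roberts \cite{CR15} gave a counterexample using a biased walk on the product of a tree with $\Z$. The following theorem determines exactly when it is finite. Put
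\[
\Phi(s,s')=\min\{s,\,s',\,ss'\}\qquad(s,s'\ge0).
\]

\begin{theorem}\label{thm:criterion}
Let $\Gamma$ act transitively on a countable set $V$, and let $o\in V$. For $i=1,2$, let $P_i$ be a $\Gamma$-invariant transition matrix and let $\mu_i$ be an offspring distribution with $\mu_i([2,\infty))>0$. Define
\[
\Lambda(a,b)=\sum_{z\in V}\Phi\bigl(\mb_1^{\,a}P_1^a(o,z),\ \mb_2^{\,b}P_2^b(o,z)\bigr).
\]
For a $(P_1,\mu_1)$-BRW and an independent $(P_2,\mu_2)$-BRW, the following hold.
\begin{enumerate}
\item If $\Lambda(a,b)\le1$ for all $a,b\ge1$, then $\P_{o,o}(J\ge k)\le Ck^{-1/2}$ for all $k\ge1$, where $C$ depends only on $\mu_1$ and $\mu_2$.
\item If $\Lambda(a,b)>1$ for some $a,b\ge1$, then $\P_{o,o}(J=\infty)>0$.
\end{enumerate}
\end{theorem}

Thus the offspring distributions matter only through their means, and the set of pairs $(\mb_1,\mb_2)$ for which the intersection can be infinite is open. For two copies of the same process the threshold is explicit. Let
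\[
r(P)=\sup_{n\ge1}\Bigl(\sum_{z\in V}P^n(o,z)^2\Bigr)^{1/2n}.
\]
The supremum is also a limit, by supermultiplicativity. It equals $\|P\|$ when $P$ is symmetric, and for walks on groups $-2\log r(P)$ is the asymptotic R\'enyi entropy of order two studied in \cite{GPT}.

\begin{corollary}\label{cor:threshold}
Let $P$ be an irreducible transition matrix on a countably infinite set, invariant under a transitive group, and let $\mu$ be non-trivial. Two independent $(P,\mu)$-BRWs, with any given starting points, almost surely have finitely many sites in common if and only if $\mb\le r(P)^{-1}$. If $1<\mb\le r(P)^{-1}$, then the conclusion of Theorem~\ref{thm:ends} holds.
\end{corollary}

In Section~\ref{sec:further} we show that Theorem~\ref{thm:tail} is sharp in two respects. First, the exponent $1/2$ is attained on regular trees. Second, quasi-transitivity cannot be replaced by bounded degree, or even regularity, in Theorems~\ref{thm:ends} and~\ref{thm:tail}. The example showing this solves an open problem from \cite{CR15}.

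\medskip
\noindent\textbf{About the proof.}
Mark the particles of the first process that lie in the range of the second. A finite set of $M$ marked vertices in a tree has $O(M/k)$ branch points at which two different children each have $k$ marked descendants. On the other hand, both processes start afresh from any site at which they meet. If the intersection reaches size $k$ within $\ell$ generations with probability $\theta\gg1/k$, then each marked particle should therefore be such a branch point with probability at least of order $\theta^2$. Comparing the two counts shows that the expected size of the intersection is multiplied by a factor of order at least $k\theta^2$ every $\ell$ generations. In the setting of Theorem~\ref{thm:tail} this expectation grows at most polynomially, so $\theta=O(k^{-1/2})$.

Counting branch points goes back to Burton and Keane \cite{BK89}. It was brought to this problem by Hutchcroft \cite{H20}, through the Magic Lemma of Benjamini and Schramm \cite{BS01}. What is new here is that we combine it with the branching property and a growth estimate (Proposition~\ref{prop:growth}), which take the place of mass transport. The converse half of Theorem~\ref{thm:criterion} uses an embedded branching process, as in \cite{BP94b}, and a weighted second moment argument in the manner of Lyons \cite{L90}.

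\begin{remark}
The exponent $1/2$ was anticipated by Hutchcroft. An unpublished comment in the source file of \cite{H20} states that his method gives a weighted tail bound for $I$ with exponent $1/3$ in the unimodular case, and predicts that the optimal exponent is $1/2$.
\end{remark}

\section{Background on branching random walk}\label{sec:background}

This section fixes notation and collects some standard facts. We order the children of each particle $u\in T$ and call them $u1,u2,\ldots$. We write $|u|$ for the generation of $u$, and $T_u$ for the subtree consisting of $u$ and its descendants. The \textbf{branching property} states that, given the process up to generation $n$, the processes $(T_u,X|_{T_u})$ with $|u|=n$ are independent BRWs started from the sites $X(u)$.

Let
\[
L_n(z)=\#\{u\in T:|u|\le n,\ X(u)=z\},\qquad R_n=\{z:L_n(z)>0\},
\]
and write $L_n(A)=\sum_{z\in A}L_n(z)$. With $Q=\mb P$, put
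\[
g_n(x,z)=\E_x[L_n(z)]=\sum_{a=0}^nQ^a(x,z),\qquad h_n(x,z)=\P_x(z\in R_n)\le\min\{1,g_n(x,z)\}.
\]
We omit $n$ when it is infinite. When there are two processes, the first subscript identifies the process, as in $Q_i$, $L_{i,n}$, $R_{i,n}$, $g_{i,n}$ and $h_{i,n}$; in this case $L_1,L_2,R_1,R_2$ have the same meaning as in the introduction.

\begin{lemma}\label{lem:restart}
\leavevmode
\begin{enumerate}
\item If $\varphi$ is a non-negative increasing function on the finite subsets of $V$, then
\[
\E_x[\varphi(R_{n+\ell})]\ge h_n(x,z)\,\E_z[\varphi(R_\ell)]
\]
for all $x,z\in V$ and $n,\ell\ge0$.
\item If $P_1$ and $P_2$ are irreducible, then for all $x,y,x',y'\in V$ there is $c>0$ such that $\P_{x',y'}(I\ge k)\ge c\,\P_{x,y}(I\ge k)$ for all $1\le k\le\infty$. The same holds for $N$ and $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the event $\{z\in R_n\}$, let $v$ be the lexicographically first particle at $z$ in the earliest generation containing such a particle. The event $\{v=u\}$ is determined by the process up to generation $|u|$. Hence, given $z\in R_n$, the process indexed by $T_v$ is a BRW started from $z$. Its range up to generation $\ell$ is contained in $R_{n+\ell}$, which proves item 1.

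For item 2, choose $a,b$ with $Q_1^a(x',x)>0$ and $Q_2^b(y',y)>0$. With some probability $c>0$ the first process has a particle at $x$ in generation $a$ and the second has one at $y$ in generation $b$. Apply the branching property to these particles, noting that $I$, $N$ and $J$ are increasing in the local times.
\end{proof}

The next lemma is used only in Section~\ref{sec:further}. For finitely supported $f:V\to\mathbb R$, write $L(f)=\sum_zL(z)f(z)$ and $gf(x)=\sum_zg(x,z)f(z)$.

\begin{lemma}\label{lem:second}
Suppose that $\mu$ has finite variance and that $g$ is finite. There is $C=C(\mu)$ such that
\begin{equation}\label{eq:second1}
\E_x[L(y)L(y')]\le C\sum_zg(x,z)g(z,y)g(z,y')
\end{equation}
for all $x,y,y'\in V$, and
\begin{equation}\label{eq:second2}
\E_x[L(f)^2]\le C\sum_zg(x,z)\bigl(gf(z)\bigr)^2
\end{equation}
for every finitely supported $f:V\to\mathbb R$ with $\sum_zg(x,z)(g|f|(z))^2<\infty$.
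\end{lemma}

\begin{proof}
Let $\sigma=\sum_kk(k-1)\mu(k)$. Classifying ordered pairs of particles by their last common ancestor gives, for finitely supported $f,f'\ge0$,
\[
\E_x[L(f)L(f')]=g\bigl[f\cdot gf'+f'\cdot gf-ff'+\sigma\,(Pgf)(Pgf')\bigr](x).
\]
Since $f\le gf$ and $\mb Pgf\le gf$, this implies \eqref{eq:second1}. Under the stated summability condition the identity extends by linearity to signed $f=f'$. We then obtain \eqref{eq:second2} from the inequalities $2f\cdot gf-f^2\le(gf)^2$, $(Pgf)^2\le P[(gf)^2]$ and $\mb\,gP\le g$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Counting branch points}

No invariance is assumed in this subsection. Fix $t>0$ and let
\[
F(s)=1-e^{-ts},\qquad F(\infty)=1.
\]
The expectation of $F$ is a smoothed tail probability, familiar in percolation as the magnetization \cite{AB87}. We have $F(1)\le t$ and
\begin{equation}\label{eq:F}
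F(s+s')=F(s)+F(s')-F(s)F(s').
\end{equation}
In particular, $F$ is subadditive.

\begin{lemma}\label{lem:branch}
Let $S$ be a finite set of vertices in a locally finite ordered rooted tree $T$, let $s(u)=|S\cap T_u|$, and let $T^*$ be the set of vertices with at least two children. Then
\[
\sum_{u\in T^*}F(s(u1))\,F(s(u2))\le t|S|.
\]
\end{lemma}

\begin{proof}
Since $s(u)=\one(u\in S)+\sum_js(uj)$, subadditivity and \eqref{eq:F} give
\[
F(s(u))\le t\one(u\in S)+\sum_jF(s(uj))-\one(u\in T^*)F(s(u1))F(s(u2)).
\]
Sum over $u\in T$. Only finitely many terms are non-zero, and each term $F(s(u))$ other than that of the root appears once on each side. The term of the root is non-negative, and the claim follows.
\end{proof}

Now consider a $(P_1,\mu_1)$-BRW and an independent $(P_2,\mu_2)$-BRW. Put $\beta_i=\mu_i([2,\infty))$, and put $\kappa_i=\mb_i^{\,2}/\beta_i$ when $\beta_i>0$. For $B\subseteq V$, define
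\[
I_{i,n}(B)=L_{i,n}(B\cap R_{3-i,n}),
\]
so that
\begin{equation}\label{eq:mean}
\E_{o,o}[I_{i,n}(B)]=\sum_{z\in B}g_{i,n}(o,z)\,h_{3-i,n}(o,z).
\end{equation}
All of our upper bounds come from the following inequality.

\begin{prop}[Growth inequality]\label{prop:growth}
Let $i\in\{1,2\}$ and suppose that $\beta_i>0$. For all $o\in V$, $B\subseteq V$, $n\ge0$ and $\ell\ge1$,
\[
\kappa_it\,\E_{o,o}[I_{i,n+\ell}(B)]\ \ge\ \sum_{z\in V}g_{i,n}(o,z)\,h_{3-i,n}(o,z)\,\Bigl(\E_{z,z}\bigl[F(I_{i,\ell}(B))\bigr]-t\Bigr)_+^2.
\]
\end{prop}

\begin{proof}
We may take $i=1$. For $z\in V$ and a finite set $A\subseteq V$, let
\[
D(z,A)=\sum_yP_1(z,y)\,\E_y\bigl[F(L_{1,\ell-1}(A))\bigr],
\]
which is increasing in $A$. Decomposing at the first generation and using subadditivity of $F$, we get
\begin{equation}\label{eq:firststep}
\E_z\bigl[F(L_{1,\ell}(A))\bigr]\le t+\mb_1D(z,A).
\end{equation}

Start the first process $(T_1,X_1)$ from $o$, and apply Lemma~\ref{lem:branch} to
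\[
S=\{u\in T_1:|u|\le n+\ell,\ X_1(u)\in A\}.
\]
Let $u$ be a particle with $|u|\le n$, and condition on the process up to generation $|u|$. With probability $\beta_1$ the particle $u$ has at least two children. Given this, the subtrees of $u1$ and $u2$ carry independent BRWs whose starting points have law $P_1(X_1(u),\cdot)$. Their generations $0,\ldots,\ell-1$ lie within generations $0,\ldots,n+\ell$ of $T_1$. The conditional expectation of the contribution of $u$ to the sum in Lemma~\ref{lem:branch} is therefore at least $\beta_1D(X_1(u),A)^2$. Summing over $u$ yields
\begin{equation}\label{eq:quenched}
t\,\E_o[L_{1,n+\ell}(A)]\ge\beta_1\sum_zg_{1,n}(o,z)\,D(z,A)^2.
\end{equation}

By independence we may apply \eqref{eq:quenched} with $A=B\cap R_{2,n+\ell}$ and average over the second process, also started from $o$. The left side becomes $t\,\E_{o,o}[I_{1,n+\ell}(B)]$. For the right side, item 1 of Lemma~\ref{lem:restart}, Jensen's inequality and \eqref{eq:firststep} give, for each $z$,
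\begin{align*}
\E_o\bigl[D(z,B\cap R_{2,n+\ell})^2\bigr]
&\ge h_{2,n}(o,z)\,\E_z\bigl[D(z,B\cap R_{2,\ell})^2\bigr]\\
&\ge h_{2,n}(o,z)\,\bigl(\E_z[D(z,B\cap R_{2,\ell})]\bigr)^2\\
&\ge h_{2,n}(o,z)\,\mb_1^{\,-2}\Bigl(\E_{z,z}\bigl[F(I_{1,\ell}(B))\bigr]-t\Bigr)_+^2.
\end{align*}
Multiplying by $\kappa_1=\mb_1^{\,2}/\beta_1$ gives the claim.
\end{proof}

\subsection{Tail bounds via subexponential growth}

Fix $o\in V$ and define
\begin{align*}
U_n&=\sum_zg_{1,n}(o,z)h_{2,n}(o,z),\\
S_n&=\sum_z\min\bigl\{g_{1,n}(o,z)h_{2,n}(o,z),\ g_{2,n}(o,z)h_{1,n}(o,z)\bigr\}.
\end{align*}
Both sequences are non-decreasing, and $U_0=S_0=1$. They are finite, since $S_n\le U_n\le\sum_{a\le n}\mb_1^{\,a}$. The sequence $U_n$ suffices for Theorem~\ref{thm:tail}. We use the smaller sequence $S_n$ to obtain the exact criterion of Theorem~\ref{thm:criterion}.

\begin{theorem}\label{thm:subexp}
Suppose that $P_1$ and $P_2$ are invariant under a group with finitely many orbits on $V$.
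\begin{enumerate}
\item If $\beta_1>0$ and $U_n^{1/n}\to1$, then for all $k\ge1$,
\[
\min_{z\in V}\P_{z,z}(I\ge k)\le2\bigl(1+\sqrt{\kappa_1}\bigr)k^{-1/2}.
\]
\item If $\beta_1,\beta_2>0$ and $S_n^{1/n}\to1$, then for all $k\ge1$,
\[
\min_{z\in V}\P_{z,z}(J\ge k)\le2\bigl(2+\sqrt{\kappa_1+\kappa_2}\bigr)k^{-1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Proof of item 1.} Fix $\ell\ge1$ and let $\theta_\ell=\min_z\E_{z,z}[F(I_{1,\ell}(V))]$. Proposition~\ref{prop:growth} with $B=V$, together with \eqref{eq:mean}, gives
\[
U_{n+\ell}\ge\frac{(\theta_\ell-t)_+^2}{\kappa_1t}\,U_n\qquad\text{for all }n\ge0.
\]
As $U_n$ grows subexponentially, the factor on the right is at most $1$. Hence $\theta_\ell\le t+\sqrt{\kappa_1t}$. The minimum defining $\theta_\ell$ may be taken over a fixed finite set of orbit representatives, so monotone convergence as $\ell\to\infty$ gives
\[
\min_z\E_{z,z}[F(I)]\le t+\sqrt{\kappa_1t}.
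\]
Take $t=1/k$. Then $F(k)=1-e^{-1}\ge1/2$, and Markov's inequality proves the claim.

\medskip
\noindent\textbf{Proof of item 2.} Let $J_\ell=\sum_z\min\{L_{1,\ell}(z),L_{2,\ell}(z)\}$, and now put $\theta_\ell=\min_z\E_{z,z}[F(J_\ell)]$. Given $n$, partition $V$ into deterministic sets $B_1$ and $B_2$ according to which term attains the minimum in the definition of $S_{n+\ell}$. By \eqref{eq:mean},
\[
S_{n+\ell}=\E_{o,o}[I_{1,n+\ell}(B_1)]+\E_{o,o}[I_{2,n+\ell}(B_2)].
\]
For every partition we have $J_\ell\le I_{1,\ell}(B_1)+I_{2,\ell}(B_2)$. By subadditivity, the functions $M_i(z)=\E_{z,z}[F(I_{i,\ell}(B_i))]$ therefore satisfy $M_1(z)+M_2(z)\ge\theta_\ell$ for every $z$. The Cauchy--Schwarz inequality gives
\[
\frac{(M_1(z)-t)_+^2}{\kappa_1}+\frac{(M_2(z)-t)_+^2}{\kappa_2}\ge\frac{(\theta_\ell-2t)_+^2}{\kappa_1+\kappa_2}.
\]
Apply Proposition~\ref{prop:growth} with $(i,B)=(1,B_1)$ and with $(i,B)=(2,B_2)$. In both inequalities, bound the weight $g_{i,n}(o,z)h_{3-i,n}(o,z)$ from below by the smaller of the two weights. Dividing by $\kappa_it$ and adding, we obtain
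\[
S_{n+\ell}\ge\frac{(\theta_\ell-2t)_+^2}{(\kappa_1+\kappa_2)t}\,S_n.
\]
The partition depends on $n$, but this factor does not. Hence $\theta_\ell\le2t+\sqrt{(\kappa_1+\kappa_2)t}$, and we finish as in item 1.
\end{proof}

\subsection{Infinite intersections via the second moment method}

We now prove the second half of Theorem~\ref{thm:criterion}.

\begin{prop}\label{prop:survival}
In the setting of Theorem~\ref{thm:criterion}, if $\Lambda(a_1,a_2)>1$ for some $a_1,a_2\ge1$, then $\P_{o,o}(J=\infty)>0$.
\end{prop}

\begin{proof}
Write $q_i(x)=Q_i^{a_i}(o,x)$. Choose a finite set $K\subseteq V$, on which $q_1$ and $q_2$ are positive, such that
\[
\lambda:=\sum_{x\in K}\Phi(q_1(x),q_2(x))>1.
\]
Keeping only the first $M$ children of each particle can only decrease $J$, and for large $M$ it preserves the inequality $\lambda>1$. We may thus assume that no particle has more than $M$ children. Let $\nu(x)=\Phi(q_1(x),q_2(x))/\lambda$, which is a probability measure on $K$.

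For a word $w=x_1\cdots x_n\in K^n$, write $w|j$ for its prefix of length $j$, and extend $q_1,q_2,\nu$ multiplicatively to words. For each $x\in K$ choose $\gamma_x\in\Gamma$ with $\gamma_xo=x$, and put $z_w=\gamma_{x_1}\cdots\gamma_{x_n}o$. For each word $v$, the map $x\mapsto z_{vx}$ is injective on $K$, and invariance gives $Q_i^{a_i}(z_v,z_{vx})=q_i(x)$.

Say that a particle in generation $a_in$ of the $i$th process \textbf{follows} $w\in K^n$ if its ancestor in generation $a_ij$ is at $z_{w|j}$ for each $0\le j\le n$. A particle follows at most one word. Let $Z_i(w)$ be the number of particles following $w$, divided by its mean $q_i(w)$, and define
\[
Y_n=\sum_{w\in K^n}\nu(w)Z_1(w)Z_2(w).
\]
By independence, $\E[Y_n]=1$.

Let $w,w'\in K^n$. Consider ordered pairs of particles of the $i$th process that follow $w$ and $w'$ respectively, and classify them by the largest $j\le n$ for which they have the same ancestor in generation $a_ij$. Necessarily $w|j=w'|j$. For $j<n$, the expected number of such pairs is at most
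\[
q_i(w|j)\cdot M^{2a_i}\cdot\frac{q_i(w)}{q_i(w|(j+1))}\cdot\frac{q_i(w')}{q_i(w'|(j+1))}\le C\,\frac{q_i(w)q_i(w')}{q_i(w|j)},
\]
where $C\ge1$ does not depend on $n,j,w,w'$. For $j=n$ the expected number is $q_i(w)\one(w=w')$, which satisfies the same final bound. Thus
\[
\E[Z_i(w)Z_i(w')]\le C\sum_{j=0}^n\frac{\one(w|j=w'|j)}{q_i(w|j)}.
\]
Multiplying these bounds for $i=1,2$ and summing out the unconstrained letters, we get
\begin{equation}\label{eq:Y}
\E[Y_n^2]\le C^2\sum_{j,k=0}^n\ \sum_{v\in K^{j\vee k}}\frac{\nu(v)^2}{q_1(v|j)\,q_2(v|k)}.
\end{equation}
For $v\in K^{j\vee k}$ we have
\[
\nu(v)\le\lambda^{-(j\vee k)}q_1(v|j)\,q_2(v|k).
\]
To see this, use $\Phi(q_1,q_2)\le q_1q_2$ on the first $j\wedge k$ letters. On the remaining letters, use $\Phi(q_1,q_2)\le q_1$ if $j>k$ and $\Phi(q_1,q_2)\le q_2$ if $k>j$. Applying this to one factor of $\nu(v)$ in \eqref{eq:Y} gives
\[
\E[Y_n^2]\le C^2\sum_{j,k\ge0}\lambda^{-(j\vee k)}<\infty.
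\]
Hence $\P(Y_n>0)\ge1/\E[Y_n^2]$ is bounded away from zero.

If $Y_n>0$, then some $w\in K^n$ is followed by a particle of each process. A site that appears $m$ times in the list $z_{w|0},\ldots,z_{w|n}$ then has local time at least $m$ for both processes, so $J\ge n+1$. Letting $n\to\infty$ proves the claim.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
If $\beta_1=0$, then $|T_1|$ has a geometric distribution, since $\mu_1$ is non-trivial, and the result follows from $I\le|T_1|$. Suppose that $\beta_1>0$, and let $\Delta$ be the maximum degree of $G$. Reversibility and the standard inequality $P^{2a}(o,o)\le\|P\|^{2a}$ give
\[
\sum_zQ_i^a(o,z)^2\le\Delta\,\mb_i^{\,2a}P^{2a}(o,o)\le\Delta.
\]
By the Cauchy--Schwarz inequality,
\[
U_n\le\sum_{a,b=0}^n\sum_zQ_1^a(o,z)Q_2^b(o,z)\le\Delta(n+1)^2.
\]
Thus item 1 of Theorem~\ref{thm:subexp} applies. If $G$ is transitive and $x=y$, it gives the result with the stated constant. In general, applying item 2 of Lemma~\ref{lem:restart} to each of finitely many orbit representatives gives $c>0$ such that $c\,\P_{x,y}(I\ge k)\le\min_z\P_{z,z}(I\ge k)$ for all $k$.
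\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Item 2 is Proposition~\ref{prop:survival}. For item 1, note that $\Lambda(a,b)\le1$ holds automatically if $a=0$ or $b=0$. The function $\Phi$ is increasing in each variable, and $\Phi(cs,cs')\le c^2\Phi(s,s')$ for $c\ge1$. Since $h_{i,n}\le\min\{1,g_{i,n}\}$ and $g_{i,n}(o,z)\le(n+1)\max_{a\le n}Q_i^a(o,z)$, we have
\[
S_n\le\sum_z\Phi\bigl(g_{1,n}(o,z),g_{2,n}(o,z)\bigr)\le(n+1)^2\sum_{a,b=0}^n\Lambda(a,b)\le(n+1)^4.
\]
The result follows from item 2 of Theorem~\ref{thm:subexp} and transitivity.
\end{proof}

To pass from intersections to ends we use the following lemma. Its injectivity step is the separation argument of \cite{CR15,H20}. Recall that the ends of a connected, locally finite graph form a compact Hausdorff space, and that a path visiting each vertex finitely often converges to an end. A basis for the topology is given by the sets of ends lying in an infinite component of the complement of a finite set; see \cite[Section 21]{Woess}.

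\begin{lemma}\label{lem:ends}
Let $\mb>1$, and suppose that two independent $(P,\mu)$-BRWs have $J<\infty$ almost surely for every pair of starting points. Then the conclusion of Theorem~\ref{thm:ends} holds for the $(P,\mu)$-BRW.
\end{lemma}

\begin{proof}
We have $\P_x(L(z)=\infty)^2\le\P_{x,x}(J=\infty)=0$. So almost surely every site is visited finitely often, and the trace $\Tr$ is locally finite. Let $\Tr_u$ be the image of $T_u$, a connected subgraph of $\Tr$. By the branching property, almost surely $\Tr_u$ and $\Tr_v$ share finitely many vertices whenever $u\ne v$ and $|u|=|v|$. We work on these events and assume that $T$ is infinite.

The image of a ray of $T$ converges to an end of $\Tr$. This defines a map $\partial X$ between the two spaces of ends. Given a finite set $K\subseteq V$, choose $n$ such that no particle of generation $n$ or later lies in $K$. Each $\Tr_u$ with $|u|=n$ is then contained in one component of $\Tr\setminus K$, which shows that $\partial X$ is continuous. All but finitely many vertices of $\Tr$ belong to some $\Tr_u$ with $|u|=n$ and $T_u$ infinite. Hence every infinite component of $\Tr\setminus K$ contains such a $\Tr_u$, and therefore the image of a ray. The image of $\partial X$ is thus dense. It is also compact, so $\partial X$ is surjective.

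Let $K_n$ be the finite set consisting of $R_n$ and all vertices shared by $\Tr_u$ and $\Tr_v$ for distinct $u,v$ in generation $n$. Each vertex of $\Tr\setminus K_n$ lies in exactly one $\Tr_u$ with $|u|=n$, and adjacent vertices of $\Tr\setminus K_n$ lie in the same one. Two rays of $T$ from the root that differ in generation $n$ are therefore mapped to ends separated by $K_n$. So $\partial X$ is injective, and by compactness it is a homeomorphism.

Finally, given survival, the particles with infinitely many descendants form a Galton--Watson tree with no leaves and mean offspring $\mb>1$ \cite[Chapter 5]{LP}. Almost surely each of its vertices has a descendant with at least two children in this tree. The ends of $T$ thus form a Cantor set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Combine Theorem~\ref{thm:tail}, the inequality $J\le I$, and Lemma~\ref{lem:ends}.
\end{proof}

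\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If $\mu([2,\infty))=0$, then $\mb<1\le r(P)^{-1}$ and both trees are finite. We may therefore assume that Theorem~\ref{thm:criterion} applies. By item 2 of Lemma~\ref{lem:restart}, the choice of starting points does not matter.

If $\mb\le r(P)^{-1}$, then $\sum_zQ^a(o,z)^2\le1$ for all $a$, so $\Lambda(a,b)\le\sum_zQ^a(o,z)Q^b(o,z)\le1$. Hence $N\le J<\infty$ almost surely, and Lemma~\ref{lem:ends} gives the statement about ends.

If $\mb>r(P)^{-1}$, then for some $a\ge1$ the function $q=Q^a(o,\cdot)$ satisfies $\sum_zq(z)^2>1$. We claim that $\Lambda(a,a)=\sum_z\min\{q(z),q(z)^2\}>1$. Indeed, either $q\le1$ everywhere and the two sums coincide, or a single term exceeds $1$. So $J=\infty$ with positive probability. If $J=\infty$ and $N<\infty$, then some site is visited infinitely often by both processes. By irreducibility and L\'evy's zero-one law, a process that visits some site infinitely often almost surely visits every site. Since $V$ is infinite, it follows that $N=\infty$ almost surely on $\{J=\infty\}$.
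\end{proof}

\section{Further results}\label{sec:further}

We finish with the two examples announced in the introduction. In this section, $c$ and $C$ denote positive constants that may change from line to line. They may depend on the graph, the offspring distribution and the starting points.

\medskip
\noindent\textbf{Optimality of the exponent.}
On a regular tree the bound of Theorem~\ref{thm:tail} has the correct order, for all three measures of the intersection.

\begin{prop}\label{prop:tree}
Let $G$ be the $d$-regular tree with $d\ge3$, and let $\mu$ have finite variance and mean $\|P\|^{-1}$. Then two independent $\mu$-BRWs on $G$ satisfy $\P_{o,o}(N\ge k)\ge ck^{-1/2}$ for all $k\ge1$.
\end{prop}

\begin{proof}
Put $b=d-1$. At $\mb=\|P\|^{-1}=d/(2\sqrt b)$, the formula for the Green function of the tree \cite[Lemma 1.24]{Woess} reads
\[
g(x,y)=\frac{2b}{b-1}\,b^{-\operatorname{dist}(x,y)/2}.
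\]
Let $s(y,y')$ be the number of edges of the subtree spanned by $o,y,y'$. Suppose that $z$ is at distance $i$ from this subtree, and that its projection to the subtree is at distance $j$ from the median of $o,y,y'$. The distances from $z$ to $o,y,y'$ then sum to $s(y,y')+3i+j$, and there are at most $Cb^i$ such vertices $z$. By \eqref{eq:second1},
\begin{equation}\label{eq:tripod}
\E_o[L(y)L(y')]\le Cb^{-s(y,y')/2}\sum_{i,j\ge0}b^{i}\,b^{-(3i+j)/2}\le Cb^{-s(y,y')/2}.
\end{equation}
In particular, $h(o,y)\ge g(o,y)^2/\E_o[L(y)^2]\ge cb^{-\operatorname{dist}(o,y)/2}$.

For $m\ge1$, let $N_m$ be the number of points of $R_1\cap R_2$ within distance $m$ of $o$. Summing $h(o,y)^2$ over this ball gives $\E[N_m]\ge cm$. The subtree spanned by $o,y,y'$ consists of three possibly trivial paths issuing from the median, and at most $Cb^{s_1+s_2+s_3}$ pairs $(y,y')$ give paths of lengths $s_1,s_2,s_3$. By \eqref{eq:tripod},
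\[
\E[N_m^2]=\sum_{y,y'}\P_o(y,y'\in R)^2\le C\sum_{y,y'}b^{-s(y,y')}\le Cm^3,
\]
where the sums are over the ball. On the other hand, Theorem~\ref{thm:tail} gives $\E[N_m\one(N_m<k)]\le\E[N\wedge k]\le C\sqrt k$. Taking $m=\lceil C'\sqrt k\,\rceil$ for a sufficiently large constant $C'$, we obtain $\E[N_m\one(N_m\ge k)]\ge cm$. The Cauchy--Schwarz inequality now gives $\P(N_m\ge k)\ge c/m\ge ck^{-1/2}$.
\end{proof}

\medskip
\noindent\textbf{A one-ended critical trace.}
Candellero and Roberts \cite{CR15} found one-ended critical traces for biased walks, and for simple random walk on a graph of unbounded degree. They asked whether the critical trace can be almost surely one-ended for a walk with spectral radius less than one that is \emph{quasi-symmetric}, meaning that $P^n(x,y)\le CP^n(y,x)$ for all $n,x,y$. We show that this can happen for a symmetric walk. The graph is a variant of the nonamenable Liouville graph of Benjamini and Kozma \cite{BKoz}, which is made by placing expanders on the levels of a tree.

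\begin{theorem}\label{thm:example}
There is a connected $25$-regular simple graph $G$ with $\|P\|=24/25$ such that the following hold whenever $\mu$ has finite variance and mean $25/24$.
\begin{enumerate}
\item Two independent $\mu$-BRWs on $G$, with any starting points, have $N=\infty$ almost surely on the event that both survive.
\item The trace of a $\mu$-BRW on $G$ is one-ended almost surely on survival.
\end{enumerate}
\end{theorem}

Survival is certain if, for instance, $\mu(1)=23/24$ and $\mu(2)=1/24$.

\begin{proof}
\textbf{The graph.}
Friedman's theorem \cite{Friedman,Bordenave} states that, for fixed $d\ge3$ and $\varepsilon>0$, with probability tending to one all adjacency eigenvalues but the largest of a large uniformly random $d$-regular graph have modulus at most $2\sqrt{d-1}+\varepsilon$. So there is an even integer $K$ such that on every even number of vertices at least $K$ there exist $20$-regular and $21$-regular simple graphs whose adjacency operators have norm at most $10$ on functions of mean zero. These graphs are connected.

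Take disjoint sets $V_n$ of size $K4^n$ for $n\ge0$, and write $|x|=n$ for $x\in V_n$. Join each vertex of $V_n$ to four vertices of $V_{n+1}$, in such a way that each vertex of $V_{n+1}$ is used once. These edges form a forest. Then place a $21$-regular graph as above on $V_0$, and a $20$-regular graph as above on each $V_n$ with $n\ge1$. The resulting graph $G$ is connected and $25$-regular. Let $A$ be its adjacency operator, so that $P=A/25$ and $Q=A/24$.

\medskip
\noindent\textbf{The Green function.}
The functions $e_n=K^{-1/2}2^{-n}\one_{V_n}$ are orthonormal in $\ell^2(V)$ and satisfy
\[
Ae_0=21e_0+2e_1,\qquad Ae_n=2e_{n-1}+20e_n+2e_{n+1}\quad(n\ge1).
\]
On their closed span, $A$ has norm $24$: its matrix is symmetric and non-negative with row sums at most $24$, and testing against $e_1+\cdots+e_n$ gives the matching lower bound. The orthogonal complement consists of the functions with sum zero on every level, and is also invariant. There $A$ has norm at most $10+4=14$, since the adjacency operator of the forest has norm at most $2\sqrt4$. Hence $\|P\|=24/25$.

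In the basis $(e_n)$, the operator $Q$ is the transition matrix of a lazy walk on $\{0,1,2,\ldots\}$ that moves to each neighbour with probability $1/12$ and is killed at $0$ with probability $1/24$. The Green function of this walk at $(j,j)$ is the resistance $24+12j$ from $j$ to the cemetery. It is symmetric, and the walk started from $i\ge j$ almost surely hits $j$, so its value at $(i,j)$ is $12(2+i\wedge j)$. Therefore
\begin{equation}\label{eq:green}
g(x,z)=\frac{12\,(2+|x|\wedge|z|)}{K\,2^{|x|+|z|}}+H(x,z),
\end{equation}
where $H$ is a self-adjoint operator on $\ell^2(V)$ with $\|H\|\le(1-14/24)^{-1}$ and $He_n=0$ for all $n$.

In particular $g$ is finite, so every site is almost surely visited finitely often. Also $g$ is symmetric and $g(x,\cdot)\in\ell^3(V)$ for every $x$. By H\"older's inequality, \eqref{eq:second2} thus applies to every finitely supported $f$. Finally, \eqref{eq:green} gives $\sum_{z\in V_j}g(x,z)\le C2^j$.

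\medskip
\noindent\textbf{Visits to a level.}
By \eqref{eq:green}, we have $ge_n(z)=12K^{-1/2}2^{-|z|}(2+|z|\wedge n)$. Hence \eqref{eq:second2} gives
\[
\E_x\bigl[(L(e_{n+1})-L(e_n))^2\bigr]\le C\sum_{j>n}2^j4^{-j}\le C2^{-n}.
\]
So $L(e_n)$ converges almost surely and in $L^2$ to a limit $W\ge0$, and $\E_x[W]=\lim_nge_n(x)>0$. We claim that $W>0$ almost surely on survival.

Write $W^u$ for the corresponding limit for the process indexed by $T_u$, so that $W=\sum_{|u|=k}W^u$ for every $k$. Only finitely many particles visit $V_0$. On $\{W>0\}$ there is therefore a particle $u$ such that $W^u>0$ and $X(T_u)$ avoids $V_0$. It follows from the branching property that
\[
\delta:=\P_y(W>0,\ R\cap V_0=\emptyset)>0
\]
for some vertex $y$. The variable $W$ depends only on the levels of the particles. These can be generated by independent increments equal to $-1,0,1$ with probabilities $1/25,20/25,4/25$, with an increment $-1$ at level $0$ replaced by $0$. Use the same tree and increments for the processes started from $y$ and from a vertex $y'$ with $|y'|\ge|y|$. If the first process avoids $V_0$, then the levels in the second are all larger by $|y'|-|y|$, which multiplies $W$ by $2^{|y|-|y'|}$. Thus $\P_{y'}(W>0)\ge\delta$. Only finitely many other levels remain, so $\delta':=\inf_z\P_z(W>0)>0$.

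Given the process up to generation $k$, the probability that $W=0$ is at most $(1-\delta')^{\#\{u:|u|=k\}}$. This tends to zero almost surely on survival, and the claim follows from L\'evy's zero-one law.

\medskip
\noindent\textbf{Proof of item 1.}
Take independent processes started from $x_1$ and $x_2$, with limits $W_1$ and $W_2$. For $m\ge1$, let $\Pi$ be the orthogonal projection onto the functions that are supported in $V_0\cup\cdots\cup V_m$ and have sum zero on each level. Then
\begin{equation}\label{eq:split}
\sum_{|z|\le m}L_1(z)L_2(z)=\sum_{n=0}^mL_1(e_n)L_2(e_n)+\langle\Pi L_1,\Pi L_2\rangle,
\end{equation}
where $\Pi$ is applied to the restrictions of the $L_i$ to these levels. After division by $m$, the first term on the right converges almost surely to $W_1W_2$. We show that the second has second moment $O(m)$.

Let $\Sigma_i$ be the positive semidefinite operator on the range of $\Pi$ defined by $\langle f,\Sigma_if\rangle=\E[L_i(f)^2]$. By independence,
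\[
\E\bigl[\langle\Pi L_1,\Pi L_2\rangle^2\bigr]=\operatorname{tr}(\Sigma_1\Sigma_2)\le\|\Sigma_1\|_{\HS}\|\Sigma_2\|_{\HS},
\]
where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. Let $D_i$ be the operator of multiplication by $g(x_i,\cdot)$. For $f$ in the range of $\Pi$ we have $gf=Hf$, so \eqref{eq:second2} says that $0\le\Sigma_i\le C\,\Pi HD_iH\Pi$ as quadratic forms. The Hilbert--Schmidt norm is monotone on positive semidefinite operators, so $\|\Sigma_i\|_{\HS}\le C\|\Pi HD_iH\Pi\|_{\HS}$.

Write $D_i=D_i'+D_i''$, where $D_i''$ is multiplication by the first term of \eqref{eq:green}, with $x=x_i$, restricted to $\{|z|>m\}$. That term is at most $C2^{-|z|}$, and $H(x_i,\cdot)\in\ell^2(V)$. Hence $\|D_i''\|\le C2^{-m}$ and $\|D_i'\|_{\HS}\le C\sqrt m$. Since $\Pi$ has rank at most $C4^m$,
\[
\|\Sigma_i\|_{\HS}\le C\|H\|^2\bigl(\|D_i'\|_{\HS}+\|D_i''\|\,\|\Pi\|_{\HS}\bigr)\le C\sqrt m,
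\]
as required.

It follows that the left side of \eqref{eq:split}, divided by $m$, converges in probability to $W_1W_2$. This limit is almost surely positive when both processes survive, so $\sum_zL_1(z)L_2(z)=\infty$ almost surely on that event. Each term is finite, and hence $N=\infty$.

\medskip
\noindent\textbf{Proof of item 2.}
By item 1 and the branching property, almost surely $\Tr_u$ and $\Tr_v$ intersect whenever $|u|=|v|$ and both $T_u$ and $T_v$ are infinite. Given a finite set $B\subseteq V$, choose $n$ such that no particle of generation $n$ or later lies in $B$. On survival, the union of the graphs $\Tr_u$ with $|u|=n$ and $T_u$ infinite is then an infinite connected subgraph of $\Tr\setminus B$. It contains all but finitely many vertices of $\Tr$, so $\Tr\setminus B$ has exactly one infinite component.
\end{proof}

\end{document}
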